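\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}

\title{On characters and the dimension of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariants $\hd(\phi)$ and $\cd(\phi)$ of a group homomorphism $\phi:G\to H$ record the top degrees in which $\phi$ acts nontrivially on homology and cohomology with coefficients in $H$-modules. De Saha and Dranishnikov proved that $\hd(\phi)=\cd(\phi)$ when $G$ is geometrically finite. We give a short proof by means of characters with values in $\Q/\Z$. It works in each degree separately and for all $G$ of type $\FP_\infty$. We also show that the second theorem of their paper, $\cd(\phi\times\phi)=2\cd(\phi)$, is false over the integers, although it is true over fields.
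\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is geometrically finite if some $K(G,1)$ is a finite complex. Two facts about such groups are the classical equality $\hd(G)=\cd(G)$ (see \cite{Bie}, \cite{Bro}) and the formula $\cd(G\times G)=2\cd(G)$ of \cite{Dr2}. Grant \cite{Gr} extended cohomological dimension from groups to homomorphisms, and De Saha and Dranishnikov \cite{DD} stated analogs of both facts for this invariant. All our references to \cite{DD} are to the arXiv version of February 2023.

Their first theorem says that $\hd_R(\phi)=\cd_R(\phi)$ over any commutative ring $R$ if the domain of $\phi$ is geometrically finite \cite[Theorems 1.1 and 4.9]{DD}. To obtain $\cd\le\hd$ they pass to an epimorphism by Shapiro's lemma and to a closed aspherical manifold by Davis' trick. Then they apply Poincar\'e duality to a power of the Berstein--Schwarz class and construct a local system which detects the dual class. The inequality $\hd\le\cd$ comes from a separate inductive construction of a chain homotopy, which was recently carried over to Lie algebras in \cite{Ku}.

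We obtain both inequalities in one step, by replacing the coefficient module $A$ with $A^+=\Hom_\Z(A,\Q/\Z)$. None of the tools listed above is needed, and the result is somewhat stronger.

\begin{thm}\label{A}
Let $R$ be a commutative ring and let $\phi:G\to H$ be a homomorphism, where $G$ is geometrically finite or, more generally, of type $\FP_\infty$ over $R$, and $H$ is arbitrary. Then $\hd_R(\phi)=\cd_R(\phi)$.
\end{thm}

The second theorem \cite[Theorem 1.2]{DD} asserts that $\cd(\phi\times\phi)=2\cd(\phi)$ if both groups are geometrically finite. It cannot be proved as stated, because of the following example.

\begin{thm}\label{B}
The group
$$\Gamma=\langle a_1,b_1,a_2,b_2,t\mid [a_1,b_1][a_2,b_2]t^4\rangle$$
is geometrically finite and admits an epimorphism $\phi:\Gamma\to\Z^2$ with $\cd(\phi)=2$ and $\cd(\phi\times\phi)=3$.
\end{thm}

Theorem~\ref{A} is proved in Section~3 and Theorem~\ref{B} in Section~5. In Section~4 we prove the valid part of the product formula, following \cite[Section 6]{DD}: it holds over every field, and it holds over $\Z$ whenever $\cd(\phi)$ is attained over a field.

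Our tool is classical. The two duality maps of Section~3 go back to Cartan and Eilenberg \cite[VI.5]{CE}. They underlie the standard proof that a finitely presented flat module is projective \cite[Section 3.2]{We}, and our argument is a version of that proof for maps. For a recent use of the same duality for groups of type $\FP_\infty$ see \cite[Lemma 5.3]{St}. What we add is the observation that these maps are natural in the group, and that each of them needs to be invertible at only one end of $\phi$. The role of $t^4$ in Theorem~\ref{B} is borrowed from the construction of Pontryagin surfaces, which is also behind the examples in \cite{Dr1}.

\section{Preliminaries}

\subsection{Resolutions}
We follow \cite[Chapter III]{Bro}. Let $R\ne0$ be a commutative ring with unit and let $P$ be a free resolution of the trivial $RG$-module $R$. For an $RG$-module $A$,
$$H_n(G,A)=H_n(P\otimes_GA),\qquad H^n(G,A)=H^n(\Hom_G(P,A)).$$
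Here $P\otimes_GA$ is the quotient of $P\otimes_RA$ by the relations $gp\otimes ga=p\otimes a$, the symbol $\Hom_G$ stands for $RG$-linear maps, and the coboundary is $\delta u=u\partial$.

The group $G$ is of {\em type $\FP_\infty$ over $R$} if $P$ can be chosen with all $P_i$ of finite rank. A geometrically finite group has this property for every $R$: take the cellular chains of the universal cover of a finite $K(G,1)$.

Let $\phi:G\to H$ be a homomorphism and let $Q$ be a free resolution of $R$ over $RH$. We regard $H$-modules as $G$-modules through $\phi$. There is an $RG$-linear chain map $f:P\to Q$ which lifts the identity of $R$, and it is unique up to homotopy. For an $RH$-module $A$ the maps $p\otimes a\mapsto f(p)\otimes a$ and $u\mapsto uf$ induce
$$\phi_*:H_n(G,A)\to H_n(H,A),\qquad \phi^*:H^n(H,A)\to H^n(G,A).$$

\subsection{Characters}
For an abelian group $A$ put $A^+=\Hom_\Z(A,\Q/\Z)$. Since $\Q/\Z$ is divisible, a character of a subgroup extends to the whole group. Also, every nonzero cyclic group has a nonzero character. Hence:
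\begin{enumerate}
\item[(C1)] The functor $(-)^+$ is exact, so it commutes with taking the homology of a complex, naturally with respect to chain maps.
\item[(C2)] If a homomorphism $h$ of abelian groups is nonzero, then so is $h^+$.
\end{enumerate}
If $A$ is an $RG$-module, then so is $A^+$, with $(r\chi)(a)=\chi(ra)$ for $r\in R$ and $(g\chi)(a)=\chi(g^{-1}a)$ for $g\in G$.

\section{Homological dimension of group homomorphisms}

For $\phi:G\to H$, the {\em cohomological dimension} $\cd_R(\phi)$ is the supremum of the degrees in which $\phi^*\ne0$ for some $RH$-module. The {\em homological dimension} $\hd_R(\phi)$ is defined in the same way with $\phi_*$. The subscript is omitted when $R=\Z$.

\begin{lem}\label{dual}
For every $\phi:G\to H$, every $RH$-module $A$ and every $n$ there are commutative squares
$$
\begin{CD}
H^n(H,A^+) @>\alpha_H>> H_n(H,A)^+\\
@V\phi^*VV @VV(\phi_*)^+V\\
H^n(G,A^+) @>\alpha_G>> H_n(G,A)^+
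\end{CD}
\qquad\quad
\begin{CD}
H_n(G,A^+) @>\theta_G>> H^n(G,A)^+\\
@V\phi_*VV @VV(\phi^*)^+V\\
H_n(H,A^+) @>\theta_H>> H^n(H,A)^+.
\end{CD}
$$
The map $\alpha_H$ is an isomorphism. If $G$ is of type $\FP_\infty$ over $R$, then $\theta_G$ is an isomorphism.
\end{lem}

\begin{proof}
For an $RG$-module $F$ define
\begin{align*}
\alpha&:\Hom_G(F,A^+)\to(F\otimes_GA)^+, & \alpha(u)(p\otimes a)&=u(p)(a),\\
\theta&:F\otimes_GA^+\to\Hom_G(F,A)^+, & \theta(p\otimes\chi)(v)&=\chi(v(p)),
\end{align*}
and use the same formulas over $H$. Both maps are natural in $F$, so on $P$ and $Q$ they are maps of complexes. By (C1) they induce the four horizontal arrows. The squares commute already on the level of chains, since for $u\in\Hom_H(Q_n,A^+)$, $v\in\Hom_H(Q_n,A)$ and $p\in P_n$ we have
\begin{align*}
\alpha(uf)(p\otimes a)&=u(fp)(a)=\alpha(u)(fp\otimes a),\\
\theta(fp\otimes\chi)(v)&=\chi(v(fp))=\theta(p\otimes\chi)(vf).
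\end{align*}
The map $\alpha$ is bijective for every $F$, being the adjunction between $\Hom$ and $\otimes$. If $F$ is free of finite rank $m$, a basis of $F$ identifies $\theta$ with the identity of $(A^+)^m$. So if all $P_i$ have finite rank, then $\theta$ is an isomorphism of complexes $P\otimes_GA^+\to\Hom_G(P,A)^+$.
\end{proof}

The next statement contains Theorem~\ref{A}.

\begin{thm}\label{main}
Let $\phi:G\to H$ be a homomorphism and let $A$ be an $RH$-module.
\begin{enumerate}
\item If $\phi_*\neq0$ on $H_n(G,A)$, then $\phi^*\ne0$ on $H^n(H,A^+)$.
\item If $G$ is of type $\FP_\infty$ over $R$ and $\phi^*\ne0$ on $H^n(H,A)$, then $\phi_*\ne0$ on $H_n(G,A^+)$.
\end{enumerate}
Hence $\hd_R(\phi)\le\cd_R(\phi)$, with equality if $G$ is of type $\FP_\infty$ over $R$.
\end{thm}

\begin{proof}
Use the first square of Lemma~\ref{dual} for (1) and the second for (2). In each case the top arrow is onto, and the right arrow is nonzero by (C2). Their composition is therefore nonzero, and so is the left arrow.
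\end{proof}

Some finiteness of $G$ is necessary, since the identity of the group $\Q$ has $\hd=1$ and $\cd=2$.

\section{Dimension of the product over a field}

The results of this section are essentially those of \cite[Theorem 3.3, Lemma 6.1 and Corollary 6.3]{DD}, and the proof of Lemma~\ref{upper} is a condensed form of the one given there. We include them to show how much of the product formula is valid. Working with homology lets us drop the finiteness assumption on the target groups.

Let $\phi:G\to H$ and $\phi':G'\to H'$ be represented by $f:P\to Q$ and $f':P'\to Q'$. Then $P\otimes_RP'$ and $Q\otimes_RQ'$ are free resolutions for $G\times G'$ and $H\times H'$, and $f\otimes f'$ represents $\phi\times\phi'$ (see \cite[V.1]{Bro}).

\begin{lem}\label{upper}
For any $\phi$, $\phi'$ and $R$ we have $\cd_R(\phi\times\phi')\le\cd_R(\phi)+\cd_R(\phi')$.
\end{lem}

\begin{proof}
We may assume that $n=\cd_R(\phi)$ and $n'=\cd_R(\phi')$ are finite. The projection $q:Q_{n+1}\to B=Q_{n+1}/\partial Q_{n+2}$ is a cocycle of degree $n+1$, so $qf_{n+1}=h\partial$ for some $h\in\Hom_G(P_n,B)$. Lift $h$ to $D_n\in\Hom_G(P_n,Q_{n+1})$ and put $D_i=0$ for $i<n$. Then $f_i-D_{i-1}\partial$ takes values in $\partial Q_{i+1}$ for $i=n+1$. Whenever this holds for some $i>n$, choose $D_i\in\Hom_G(P_i,Q_{i+1})$ with $\partial D_i=f_i-D_{i-1}\partial$. Then $\partial(f_{i+1}-D_i\partial)=0$, so by exactness of $Q$ it holds for $i+1$.

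Thus $f$ is homotopic to $g=f-\partial D-D\partial$, which vanishes above degree $n$. Choose $g'$ for $f'$ in the same way. Then $f\otimes f'$ is homotopic to $g\otimes g'$, which vanishes above degree $n+n'$.
\end{proof}

\begin{thm}\label{field}
If $G$ and $G'$ are geometrically finite and $\kk$ is a field, then
$$\cd_\kk(\phi\times\phi')=\cd_\kk(\phi)+\cd_\kk(\phi').$$
\end{thm}

\begin{proof}
The numbers $n=\cd_\kk(\phi)$ and $n'=\cd_\kk(\phi')$ are finite. Theorem~\ref{main}(2) gives a $\kk H$-module $A$ and a class $z\in H_n(G,A)$ with $\phi_*z\ne0$. Similarly we get $z'\in H_{n'}(G',A')$ with $\phi'_*z'\ne0$. We have
$$(Q\otimes_\kk Q')\otimes_{H\times H'}(A\otimes_\kk A')=(Q\otimes_HA)\otimes_\kk(Q'\otimes_{H'}A').$$
By the K\"unneth formula for complexes of vector spaces,
$$(\phi\times\phi')_*(z\times z')=\phi_*z\times\phi'_*z'\ne0.$$
Now apply Theorem~\ref{main}(1) and Lemma~\ref{upper}.
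\end{proof}

If $P$ is a free resolution of $\Z$ over $\Z G$, then $\kk\otimes P$ is a free resolution of $\kk$ over $\kk G$, and the two give the same cochains with values in a $\kk G$-module. Therefore $\cd_\kk\le\cd$ for all homomorphisms, and we obtain the following.

\begin{cor}\label{bounds}
If $G$ is geometrically finite, then for every $\phi:G\to H$ and every field $\kk$,
$$2\cd_\kk(\phi)\le\cd(\phi\times\phi)\le2\cd(\phi).$$
In particular, $\cd(\phi\times\phi)=2\cd(\phi)$ if $\cd(\phi)=\cd_\kk(\phi)$ for some field $\kk$.
\end{cor}

\section{On the product formula over the integers}

Let $\Gamma$ be the group of Theorem~\ref{B}, where $[a,b]=aba^{-1}b^{-1}$. By Lyndon's theorem, the $2$-complex of a one-relator presentation is aspherical if the relator is nontrivial and is not a proper power (\cite{Ly}, see also \cite[II.4]{Bro}). Our relator is cyclically reduced and contains the letter $a_1^{-1}$ exactly once, so it is not a proper power. Hence $\Gamma$ is geometrically finite.

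Let $\pi\cong\Z^2$ be written multiplicatively, with basis $x,y$. Define an epimorphism $\phi:\Gamma\to\pi$ by
$$\phi(a_1)=\phi(a_2)=x,\qquad \phi(b_1)=\phi(b_2)=y,\qquad\phi(t)=1.$$

Let $P$ be the cellular chain complex of the universal cover of the presentation complex, and put $C=\Z\pi\otimes_{\Z\Gamma}P$. Then $\Hom_\Gamma(P,A)=\Hom_\pi(C,A)$ for every $\pi$-module $A$. The complex $C$ is free over $\Z\pi$. Its basis consists of $1$ in degree $0$, elements $e_s$ in degree $1$ for the five generators $s$, and one element $e$ in degree $2$. We have $\partial e_s=\phi(s)-1$, and lifting the relator gives
\begin{equation}\label{de}
\partial e=(1-y)(e_{a_1}+e_{a_2})+(x-1)(e_{b_1}+e_{b_2})+4e_t.
\end{equation}
For $\pi$ we use the resolution $Q$ given by the torus. It has the basis $1,e_x,e_y,\sigma$, with
$$\partial e_x=x-1,\qquad\partial e_y=y-1,\qquad\partial\sigma=(1-y)e_x+(x-1)e_y.$$
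These formulas show that
\begin{equation}\label{f}
f(1)=1,\quad f(e_{a_i})=e_x,\quad f(e_{b_i})=e_y,\quad f(e_t)=0,\quad f(e)=2\sigma
\end{equation}
defines a $\Z\pi$-linear chain map $f:C\to Q$. The composition $P\to C\to Q$ lifts the identity of $\Z$. Hence $f$ induces $\phi^*$, and $f\otimes f:C\otimes C\to Q\otimes Q$ induces $(\phi\times\phi)^*$.

\begin{prop}\label{two}
We have $\cd(\phi)=2$, whereas $\cd_\kk(\phi)=1$ for every field $\kk$.
\end{prop}

\begin{proof}
Since $Q$ has length $2$, the map $\phi^*$ vanishes above degree $2$. With coefficients in the trivial module $\Z/4$, the coboundary operators of both $C$ and $Q$ are zero. The cochain $\sigma\mapsto1$ pulls back to the nonzero cochain $e\mapsto2$. Thus $\cd(\phi)=2$.

Let $A$ be a $\kk\pi$-module. If $\kk$ has characteristic $2$, then $\phi^*=0$ in degree $2$ by \eqref{f}. Otherwise $H^2(\Gamma,A)=0$. Indeed, by \eqref{de} a $2$-cochain $u$ on $C$ is the coboundary of the $1$-cochain which sends $e_t$ to $u(e)/4$ and the other $e_s$ to $0$. Finally, $\phi^*$ is injective on $H^1(\pi,\kk)=\Hom(\pi,\kk)\ne0$, because $\phi$ is onto.
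\end{proof}

The following computation completes the proof of Theorem~\ref{B}. It also shows that both inequalities of Corollary~\ref{bounds} can be strict for all fields.

\begin{prop}
We have $\cd(\phi\times\phi)=3$.
\end{prop}

\begin{proof}
The complex $Q\otimes Q$ has length $4$. Let $u$ be a $4$-cochain on it with values in an arbitrary $(\pi\times\pi)$-module. Over $\Z[\pi\times\pi]$, the module $(C\otimes C)_4$ is free on $e\otimes e$, and $(C\otimes C)_3$ is free on the ten elements $e_s\otimes e$ and $e\otimes e_s$. Let $v$ be the $3$-cochain which sends $e_t\otimes e$ to $u(\sigma\otimes\sigma)$ and the other nine elements to $0$. By \eqref{de} and \eqref{f},
$$(\delta v)(e\otimes e)=v(\partial e\otimes e+e\otimes\partial e)=4u(\sigma\otimes\sigma)=u(f(e)\otimes f(e)).$$
So the pull-back of $u$ is a coboundary, and $\cd(\phi\times\phi)\le3$.

With coefficients in the trivial module $\Z/4$, the coboundary operators of $C\otimes C$ and $Q\otimes Q$ are zero. A $3$-cochain with value $1$ on $\sigma\otimes e_x$ pulls back to a cochain with value $2\ne0$ on $e\otimes e_{a_1}$. Hence $\cd(\phi\times\phi)\ge3$.
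\end{proof}

\begin{rem}
In \cite{DD} the integral product formula is deduced from Theorem 5.3 of that paper, which claims that $\cd(\phi)$ is attained over some field. Proposition~\ref{two} contradicts this claim. The gap is in Case 2 of its proof. There the image $I$ of $\phi^*$ in a cohomology group $V$ satisfies $I\otimes\Z/p\ne0$, and it is inferred that $\phi^*\otimes\Z/p\ne0$. However, the map $I\otimes\Z/p\to V\otimes\Z/p$ can vanish. In our example the coefficient module in question is $\partial Q_2\cong\Z\pi$, and
$$V=H^2(\Gamma,\Z\pi)=\Z\pi/(1-y,\,x-1,\,4)=\Z/4,\qquad I=2V,\qquad p=2.$$
\end{rem}

\end{document}
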